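\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Invariant nef classes]{Invariant nef classes and anti-canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of D.-Q.~Zhang's theorem on the
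anti-pluricanonical curves of a rational surface which is minimal for an
infinite automorphism group of null entropy or of type $\Z\ltimes\Z$.
The method is to take the adjoint of an invariant nef class of least degree,
and it always yields an anti-canonical curve. We also show that the
inequality $K^2\ge 0$ in the original statement fails for one family of conic
bundles, and only there.
\end{abstract}

\subjclass{14J26; 14J50, 37B40}
\keywords{automorphism, null entropy, anti-canonical curve, adjunction}
\maketitle

\section{Introduction}

This note concerns infinite groups acting on smooth projective complex
surfaces. For $G\le\Aut(X)$, let $G^*$ be the group induced on the
N\'eron--Severi lattice. The question below goes back to Gizatullin,
Harbourne \cite{Ha} and McMullen \cite[\S 12]{Mc}.

\begin{question}\label{Q}
Suppose that $X$ is rational and $\Aut(X)^*$ is infinite. Can one find a
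subgroup $G$ with $G^*$ infinite, and a $G$-equivariant blowdown $X\to Y$,
such that $|-nK_Y|\ne\emptyset$ for some $n\ge1$?
\end{question}

In positive entropy there are minimal pairs with no such curve
(Bedford and Kim \cite{BK}). In null entropy the answer is affirmative, by the
main theorem of Zhang \cite[Theorem 1.2]{Zh}. We prove that theorem in the
following form.

\begin{theorem}\label{Thnull}
Let $G$ be an infinite group of automorphisms, of null entropy, of a smooth
projective rational surface $X$. Let $X\to Y$ be any $G$-equivariant smooth
blowdown with $(Y,G)$ minimal. Then:
\begin{itemize}
\item[(1)] $|-K_Y|\neq\emptyset$.
\item[(2)] If $G^*$ is infinite, then $-K_Y$ is nef and $K_Y^2=0$.
\item[(3)] Either $K_Y^2\ge0$, or $Y$ is a conic bundle with two disjoint
sections $C,C'$ interchanged by $G$, and $-K_Y\sim C+C'+2F$ for a fibre $F$.
In the second case, $Y$ blows down to a Hirzebruch surface equivariantly for a
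subgroup of index two in $G$.
\end{itemize}
\end{theorem}

\begin{remark}\label{Rem}
Theorem \ref{Thnull} contains all of \cite[Theorem 1.2]{Zh} except one clause:
it is asserted there that $K_Y^2\ge0$ can be achieved $G$-equivariantly also
when $G^*$ is finite. \emph{That clause is false}, by Example \ref{Ex}.
The blowdown constructed for this case in \cite[5.1]{Zh} is equivariant only
for $\Ker(G\to G^*)$. Part (3) is the correction, and part (1) shows that the
conclusion drawn from the inequality holds for the whole group nevertheless.
\end{remark}

The companion result \cite[Theorem 1.3]{Zh}, which covers the groups
$\Z\ltimes\Z$, also has a short proof.

\begin{theorem}\label{Thz2}
Let $X$ be a smooth projective surface and
$H\trianglelefteq A\trianglelefteq G\le\Aut(X)$. Suppose that $H^*$ is finite,
$A/H$ is infinite abelian, and $G/A$ is infinite. Then:
\begin{itemize}
\item[(1)] $G$ has an infinite subgroup $S$ of null entropy. One of $A$ and
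$\Ker(G\to G^*)$ will serve.
\item[(2)] If $X$ is rational, then $|-K_Y|\ne\emptyset$ for some
$S$-equivariant smooth blowdown $X\to Y$.
\end{itemize}
\end{theorem}

For rational $X$ one can even take $S=G$; see Corollary \ref{Cor}.

\begin{setup}{\bf The method and earlier work.}
The proof of Theorem \ref{Thnull}(2) in \cite{Zh} starts from Oguiso's result
\cite{Og} that $G$ fixes a unique isotropic ray and that this ray is rational.
It then takes two Zariski decompositions. The statement also follows from
Gizatullin's deeper theorem \cite{Gi}, which provides an invariant elliptic
fibration. In Grivaux's account \cite[\S\S 3--4]{Gr} of that theorem, the
invariant nef class comes from the classification of Lorentzian isometries,
a study of products of parabolic translations, and the theorems of Burnside
and Brouwer.

None of these is used for Theorem \ref{Thnull} here. A congruence on traces and
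Kolchin's theorem give an invariant class which is integral and nef from the
outset. We choose such a class $D$ of least degree. If $K+D$ is effective, it is
again nef and has smaller degree, so $D=-K$. This proves (2), and when $K^2<0$
the same class $D$ defines the conic bundle in (3).
For Theorem \ref{Thz2}, the finiteness of a bounded set of integer matrices
replaces the Lehmer bound on entropy, the Diophantine approximation and the
Galois conjugation used in \cite{Zh}.

Several ingredients are borrowed. Applying Riemann--Roch to $K+D$ in order to
find $(-1)$-curves is the idea of \cite[\S 4]{Zh}. The descent on the degree is
a form of Castelnuovo's termination of adjoints, which underlies the
Manin--Iskovskikh classification for finite groups; see \cite{DI}.
Groups of null entropy are known to be virtually unipotent \cite{Og,CWZ}, and
Lemma \ref{nef} is an easy integral variant of the Lie--Kolchin theorem for cones
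of Keum, Oguiso and Zhang \cite{KOZ}. The surfaces in (3) are the
\emph{exceptional conic bundles} of Dolgachev and Iskovskikh \cite[\S 5]{DI} and
Blanc \cite{Bl}; recognizing them by their pointwise fixed negative sections is
also an idea from that theory.
\end{setup}

\section{Conventions and standard facts}

\begin{setup}{\bf Conventions.}
Let $N(X)$ be the N\'eron--Severi group modulo torsion, of rank $\rho$; it equals
$\Pic(X)$ when $X$ is rational. A \emph{class} is an element of $N(X)$, and it is
\emph{invariant} if $G$ fixes it. We write $K=K_X$ and count the zero class as
effective. A \emph{negative curve} is an irreducible curve of negative
self-intersection; it is the only irreducible curve in its class.

An automorphism has \emph{null entropy} if all its eigenvalues on
$N(X)\otimes\C$ have modulus one, and \emph{positive entropy} otherwise.
This agrees with the definition by $H^*(X,\C)$; see \cite{Ca}. A group has null
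entropy if all its elements do.

The pair $(X,G)$ is \emph{minimal} if there is no non-empty finite $G$-stable set
of disjoint $(-1)$-curves. Contracting such sets in turn, one reaches a minimal
pair from any pair.
\end{setup}

\begin{setup}\label{facts}{\bf Two standard facts.}
\begin{itemize}
\item[(a)] If some invariant class has positive square, then $G^*$ is finite.
Indeed, its orthogonal complement is a negative definite lattice by the Hodge
index theorem.
\item[(b)] Let $X$ be rational and $D\neq0$ a nef class. Since
$h^0(-D)=h^0(2K)=0$, the Riemann--Roch theorem gives
$$h^0(K+D)\ge 1+\tfrac12 D\cdot(K+D),\qquad h^0(-K)\ge 1+K^2 .$$
\end{itemize}
\end{setup}

\section{Invariant nef classes; proof of Theorem \ref{Thnull}(2)}

In this section we construct an invariant nef class and study its adjoint.

\begin{lemma}\label{nef}
A group $G\le\Aut(X)$ of null entropy fixes a nonzero nef class.
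\end{lemma}

\begin{proof}
Let $U\le G^*$ be the finite-index subgroup of elements congruent to the identity
modulo $2\rho+1$. For $u\in U$ we have $\tr u\equiv\rho \pmod{2\rho+1}$ and
$|\tr u|\le\rho$. Hence $\tr u=\rho$, and every eigenvalue of $u$ is $1$.
By Kolchin's theorem, a group of unipotent matrices over a field is
simultaneously triangularizable. So there are subspaces
$$0=V_0\subset V_1\subset\dots\subset V_\rho=N(X)\otimes\Q,
\qquad (u-1)V_i\subseteq V_{i-1}\quad(u\in U).$$

Choose a nonzero nef class $D\in V_i$ with $i$ as small as possible. Given
$u\in U$, let $k\ge0$ be the largest integer with $(u-1)^kD\ne0$. By the binomial
formula,
$$(u-1)^kD=\lim_{n\to\infty}\binom nk^{-1}u^nD .$$
This class is therefore nef, and it lies in $V_{i-k}$. So $k=0$. Thus $U$ fixes
$D$, and the sum of the finite $G$-orbit of $D$ is the required class.
\end{proof}

\begin{lemma}\label{adj}
Let $X$ be rational, $(X,G)$ minimal and $D$ an invariant nef class. If $K+D$ is
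effective, then it is nef.
\end{lemma}

\begin{proof}
The irreducible curves $E$ with $(K+D)\cdot E<0$ are components of any member of
$|K+D|$, so they form a finite $G$-stable set. Each has $E^2<0$ and
$K\cdot E<0$, and so is a $(-1)$-curve. If the set is non-empty, two distinct
members $E,E'$ meet, by minimality. Then $E+E'$ is nef but has negative
intersection with the effective class $K+D$, which is impossible.
\end{proof}

\begin{setup}\label{Assump}{\bf Assumption.}
In Theorem \ref{Thnull}, $\Pic(X)$ is the direct sum of $\Pic(Y)$ and the span of
the finitely many exceptional curves, which $G$ permutes. So $G$ has null entropy
on $Y$, and the finiteness of $G^*$ is the same on $X$ and on $Y$.
We may thus assume, until the theorem is proved, that $X=Y$.

Fix an ample class $L$ with $K\cdot L<0$. To obtain one, blow $X$ down to $\P^2$
or a Hirzebruch surface, and add to any ample class a large multiple of the
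pullback of a line or a fibre. By Lemma \ref{nef}, we can \emph{choose a nonzero
invariant nef class $D$ of least degree $D\cdot L$}.
\end{setup}

\begin{proposition}\label{key}
Either $D=-K$, or $D\cdot(K+D)<0$.
\end{proposition}

\begin{proof}
If $D\cdot(K+D)\ge0$, then $K+D$ is effective by \ref{facts}(b), hence nef by
Lemma \ref{adj}. It is invariant and has smaller degree than $D$, so it is zero.
\end{proof}

\begin{setup}{\bf Proof of Theorem \ref{Thnull}(2).}
As $G^*$ is infinite, no invariant class has positive square. If
$D\cdot(K+D)<0$, then $K\cdot D<0$, and $(tD-K)^2>0$ for large integers $t$,
a contradiction. So $-K=D$ is nef. Its square is not positive, hence is zero.
\qed
\end{setup}

\section{Conic bundles; proof of Theorem \ref{Thnull}(1) and (3)}

In this section we treat the case $K^2<0$, and then show that it occurs.

\begin{setup}{\bf Proof of Theorem \ref{Thnull}(1) and (3).}
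If $K^2\ge0$, both assertions hold by \ref{facts}(b). Suppose that $K^2<0$.
Then $-K$ is not nef, so $D\cdot(K+D)<0$ by Proposition \ref{key}. Also $G^*$ is
finite by (2). Since $G$ is infinite, some $j\ne1$ in $G$ acts trivially on
$\Pic(X)$.

\smallskip
\emph{Step 1: $D^2=0$.}
Otherwise there is a least integer $m\ge2$ with $D\cdot(K+mD)\ge0$. By
\ref{facts}(b) and Lemma \ref{adj}, applied to $mD$, the class $K+mD$ is nef. But
$$(K+mD)^2=K^2+m\,D\cdot\bigl(K+(m-1)D\bigr)+m\,D\cdot(K+D)<0 .$$

\smallskip
\emph{Step 2: $X$ is a conic bundle.}
We now have $K\cdot D<0$, and $h^0(K-D)=0$ because $(K-D)\cdot L<0$. So
$h^0(D)\ge2$ by Riemann--Roch. The moving part of $|D|$ has a nonzero invariant
nef class, so there is no fixed part, by the choice of $D$. As $D^2=0$, the
system is free, and its Stein factorization is a $G$-equivariant fibration
$f:X\to\P^1$. A general fibre $F$ has $K\cdot F<0$, so $F\cong\P^1$ and
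$K\cdot F=-2$.

Each singular fibre of such a ruling contains a $(-1)$-curve $E$. The orbit of
$E$ is finite, so by minimality $E$ meets some $E'=g(E)\ne E$ with $g\in G$. Then
$E'$ lies in the same fibre and $(E+E')^2\ge0$. By Zariski's lemma on fibres
\cite[III.8.2]{BHPV}, the fibre is proportional to $E+E'$, and it equals $E+E'$
since $K\cdot F=-2$. Contracting one component of each singular fibre gives a
Hirzebruch surface. In particular there are $8-K^2\ge9$ singular fibres.

\smallskip
\emph{Step 3: the two sections.}
There is a negative section $C$ of $f$. Indeed, take the proper transform of the
negative section of that Hirzebruch surface or, for $\P^1\times\P^1$, of a section
of square zero through a blown-up point.

The automorphism $j$ preserves every negative curve. So it preserves the singular
fibres, acts trivially on the base, and fixes every negative section pointwise.
As $j$ has at most two fixed points on a general fibre, there are at most two
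negative sections. On the other hand, for each singular fibre, the element $g$ of
Step 2 exchanges its components, so the negative section $g(C)$ meets the
component which $C$ misses. Hence there are exactly two negative sections $C,C'$.
They are interchanged by $G$ and meet different components of every singular fibre.

They are also disjoint. In local coordinates $(t,z)$ with $f=t$ and $C=\{z=0\}$,
we have $j(t,z)=(t,\,cz+O(z^2))$. Here $c$ is the action of $j$ on the normal
bundle of the complete curve $C$, so it is a constant. Moreover $c\ne1$, since on
a general fibre $j$ is a nontrivial M\"obius map with two fixed points. So near
$C$ the only fixed points of $j$ are those of $C$, and $C\cap C'=\emptyset$.

Now $K+C+C'$ is orthogonal to every fibre component, so it is a multiple of $F$.
Its intersection with $C$ is $-2$ by the genus formula. Therefore
$$-K\sim C+C'+2F .$$
Finally, the stabilizer of $C$ has index two in $G$, and it permutes the
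components of singular fibres which meet $C$. Contracting these gives the last
assertion of (3). \qed
\end{setup}

The surfaces below, and their minimality, are known; see
\cite[Th\'eor\`emes 1, 2]{Bl}. We check directly what Remark \ref{Rem} needs.

\begin{example}\label{Ex}
Let $n\ge5$. Glue the two smooth surfaces
$$xy=(t^{2n}-1)w^2,\qquad x'y'=(1-s^{2n})w^2$$
in $\mathbb A^1\times\P^2$ by $s=1/t$, $x'=x/t^n$, $y'=y/t^n$. The result is a
projective rational conic bundle $X$ with $2n$ singular fibres, so
$K_X^2=8-2n<0$. Let $G=\C^*\rtimes\Z/2$ be generated by the maps
$[x:y:w]\mapsto[cx:c^{-1}y:w]$ and the involution $x\leftrightarrow y$.
It is infinite, and it has null entropy because the connected group $\C^*$ acts
trivially on $\Pic(X)$.

A negative curve is $\C^*$-stable. If it is not in a fibre, it meets a general
fibre in a finite $\C^*$-stable set, so it is $C=\{y=w=0\}$ or $C'=\{x=w=0\}$.
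Local equations of $C$ in the two charts are $w/x$ and $w/x'$, with
$w/x=s^n\,(w/x')$. Hence $C^2=-n$, and likewise $(C')^2=-n$. So every
$(-1)$-curve is a component of a singular fibre $xy=0$, and meets its image under
the involution, which is the other component. Thus $(X,G)$ is minimal, and no
$G$-equivariant smooth blowdown $X\to Y$ has $K_Y^2\ge0$.
\end{example}

\section{Elements of positive entropy; proof of Theorem \ref{Thz2}}

In this section $X$ is any smooth projective surface. Let $a\in\Aut(X)$ have
positive entropy. By linear algebra in signature $(1,\rho-1)$ (see
\cite[\S 3.1]{Gr}), $a$ has isotropic eigenvectors $v^\pm\in N(X)\otimes\R$ with
eigenvalues $\lambda^{\pm1}$, where $\lambda>1$. They span a plane $P(a)$ whose
orthogonal complement is negative definite. The other eigenvalues thus have
modulus one, so $P(a^k)=P(a)$ for $k\ne0$, and $P(gag^{-1})=gP(a)$.

\begin{lemma}\label{axis}
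If a group $B\le\Aut(X)$ contains $a$ and preserves $P(a)$, then
$\langle a\rangle^*$ has finite index in $B^*$.
\end{lemma}

\begin{proof}
The plane has just two isotropic lines. After passing to a subgroup of index at
most two, each $b\in B^*$ satisfies $bv^\pm=\mu^{\pm1}v^\pm$ for some real $\mu$.
Multiplying $b$ by a power of $a$, we can arrange that $1\le|\mu|<\lambda$. Since
$P(a)^\perp$ is definite, these coset representatives form a bounded set of
integer matrices, which is finite.
\end{proof}

\begin{setup}\label{pfz2}{\bf Proof of Theorem \ref{Thz2}.}
If $J=\Ker(G\to G^*)$ is infinite, take $S=J$. Suppose that $J$ is finite, so
that $H$ is finite too. We show that the infinite group $A$ has null entropy.

Assume that $a\in A$ has positive entropy, and let $B$ be the stabilizer of
$P(a)$ in $G$. By Lemma \ref{axis} and the finiteness of $J$, the index
$|B:\langle a\rangle|$ is finite. All $A$-conjugates of $a$ lie in the finite set
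$aH$, so the centralizer of $a$ in $A$ has finite index in $A$. This centralizer
lies in $B$, so $|A:\langle a\rangle|$ is finite.

For any $g\in G$, the element $gag^{-1}\in A$ therefore has a positive power equal
to some $a^k$, and $k\ne0$ since $a$ has infinite order. Hence $gP(a)=P(a)$. So
$G=B$ and $|G:A|\le|B:\langle a\rangle|<\infty$, a contradiction. This proves (1),
and (2) follows from Theorem \ref{Thnull}(1). \qed
\end{setup}

We end with a supplement, which uses one further result, due to Harbourne
\cite{Ha} (see also \cite[\S 1.1]{CD}): for a rational surface $X$, if the kernel
of $\Aut(X)\to\Aut(X)^*$ is infinite, then $\Aut(X)^*$ is finite.

\begin{corollary}\label{Cor}
In Theorem \ref{Thz2}, suppose that $X$ is rational. Then $G$ itself has null
entropy. In particular, a minimal rational pair $(X,G)$ with
$G\cong\Z\ltimes\Z$ has $|-K_X|\ne\emptyset$.
\end{corollary}

\begin{proof}
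If $J$ is infinite, then $G^*$ is finite. Otherwise $A^*$ is infinite, and $A$ has
null entropy by \ref{pfz2}. By Lemma \ref{nef}, $A$ fixes a primitive nef class
$D\ne0$. Being normal, it also fixes $gD$ for each $g\in G$. So $(D+gD)^2=0$ by
\ref{facts}(a), and thus $D^2=D\cdot gD=0$. By the Hodge index theorem the
primitive nef classes $D$ and $gD$ are proportional, hence equal. If $g$ had
positive entropy, its fixed class $D$ would lie in the negative definite space
$P(g)^\perp$, which is impossible. For the last assertion, take $H=1$ and $A$ the
normal factor $\Z$, and apply Theorem \ref{Thnull}(1).
\end{proof}

\end{document}
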